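\documentclass[10pt,oneside,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\widetilde{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lessapprox}

\title[Critical weighted criteria in one velocity component]
{Critical weighted regularity criteria in one velocity component for the Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
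We prove that if one component of a solution of the three-dimensional Navier--Stokes equation obeys the scale invariant bound $|u_{3}|\le A/|x|$, then the whole velocity obeys a bound of the same form. If $A$ is smaller than an absolute constant, the solution does not blow up. Nothing is assumed about the other two components. The weighted Prodi--Serrin criteria with angular integrability are obtained for a single component, at the exact critical scaling, whenever the exponents are large enough.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the Cauchy problem
\begin{equation}\label{NS}
\left\{
\begin{array}{rcl}
\partial_{t}u+(u\cdot\nabla)u-\Delta u&=&-\nabla P\\
\nabla\cdot u&=&0\\
u(0,x)&=&u_{0}(x)
\end{array}\right.
\end{equation}
for the velocity $u=(u_{1},u_{2},u_{3})$ and the pressure $P$ of an incompressible fluid, on $(0,T)\times\R^{3}$ with $T<\infty$. Weak solutions of finite energy were constructed by Leray and Hopf \cite{Hopf,Ler}. They are smooth under the Prodi--Serrin condition
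\begin{equation}\label{Serrin}
u\in L^{s}_{T}L^{p}_{x},\qquad \frac2s+\frac3p=1,
\end{equation}
see \cite{ESS,Ser} and the references there. This condition is critical, that is, invariant under the scaling $u(t,x)\mapsto\lambda u(\lambda^{2}t,\lambda x)$.

\begin{definition}
A solution of \eqref{NS} is \emph{strong} on an interval $I$ if $u\in C(I;H^{k}(\R^{3}))$ for every $k$. Its pressure is $P=\sum R_{i}R_{j}(u_{i}u_{j})$, where the $R_{i}$ are the Riesz transforms. A strong solution on $[0,T)$ \emph{blows up} if it is unbounded on $[0,T)\times\R^{3}$. Otherwise it continues as a strong solution past $T$.
\end{definition}

Zhou \cite{Zhou} introduced power weights in \eqref{Serrin}. For suitable data, he obtained regularity at $x=0$ from the critical condition
\begin{equation}\label{weighted}
|x|^{\alpha}u\in L^{s}_{T}L^{p}_{x},\qquad \frac2s+\frac3p=1-\alpha ,
\end{equation}
with a small norm when $s=\infty$. The extreme case is the bound $|u|\le\varepsilon/|x|$. Luc\`a \cite{Luca} refined these criteria, for $s<\infty$, by means of the radial-angular norms
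\[
\|f\|_{L^{p}_{|x|}L^{\p}_{\theta}}:=\Big(\int_{0}^{\infty}\|f(\rho\,\cdot)\|^{p}_{L^{\p}(\mathbb S^{2})}\rho^{2}\,d\rho\Big)^{1/p}.
\]
For positive weights he showed that less information in the angular variables is sufficient.

A much stronger way to withhold information is to make an assumption on only one component of the velocity, say $u_{3}$. This problem goes back to Neustupa and Penel \cite{NP}, and the aim has been to reach the critical scaling. After a series of works, among them \cite{CT,KZ,ZP}, Chae and Wolf \cite{CW} proved that $u_{3}\in L^{s}_{T}L^{p}_{x}$ suffices if $2/s+3/p<1$. The critical results known to us are of three kinds.
\begin{itemize}
\item Some require derivatives of $u_{3}$, as in the condition $u_{3}\in L^{s}_{T}\dot H^{1/2+2/s}$, $2\le s<\infty$, of \cite{CZ,CZZ,HLLZ} and its recent Besov versions \cite{GXZ,LYZ}.
\item Some require the contributions of the dyadic scales to be summable, as in the Lorentz condition $u_{3}\in L^{s,1}_{T}L^{p}_{x}$ of Wang, Wu and Zhang \cite{WWZ}.
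\item Some assume a scale invariant bound on the \emph{whole} velocity, on which the required smallness of $u_{3}$ then depends \cite{BK,KN,KRZ}.
\end{itemize}
Chemin, Gallagher and Zhang \cite{CGZ} studied whether blow-up is prevented when one component merely stays small in a critical norm. They proved this for an almost critical norm.

Our goal is to remove all three restrictions in the weighted setting. Put
\[
d(x):=\min(|x|,1).
\]

\begin{theorem}\label{Main}
There are absolute constants $C,N,\varepsilon>0$ with the following property. Let $u$ be a strong solution on $[0,T)$ such that, for some $A<\infty$,
\begin{equation}\label{TypeI3}
|u_{3}(t,x)|\le\frac{A}{d(x)}\qquad\text{on }[0,T)\times\R^{3}.
\end{equation}
\begin{enumerate}
\item The function $d(x)|u(t,x)|$ is bounded on $[0,T)\times\R^{3}$, and
\[
\limsup_{(t,x)\to(T,0)}|x|\,|u(t,x)|\le C(1+A)^{N}.
\]
If in addition $\sqrt{T-t}\,|u_{3}|$ is bounded, then so is $\sqrt{T-t}\,|u|$.
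\item If $A\le\varepsilon$, then $u$ does not blow up.
\end{enumerate}
\end{theorem}

\begin{remark}
The first part needs no smallness. It says that a singularity which is of Type~I in one Cartesian component is of Type~I. Whether solutions with $|u|\le C/d(x)$ can blow up is a well known open problem; see \cite{PV} for recent work. By the first part, it is equivalent to the problem of removing the smallness from the second part.
\end{remark}

The second result is the one-component form of the criteria in \cite{Luca,Zhou}.

\begin{theorem}\label{Mixed}
There are absolute constants $m<\infty$ and $\varepsilon>0$ with the following property. Let $u$ be a Leray--Hopf solution of \eqref{NS} with divergence free Schwartz datum, and let
\begin{equation}\label{indices}
s,p,\p\in[m,\infty],\qquad \frac2s+\frac3p=1-\alpha .
\end{equation}
Then $u$ is bounded and smooth on $(0,T)\times\R^{3}$ provided that
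\[
s<\infty\quad\text{and}\quad\||x|^{\alpha}u_{3}\|_{L^{s}_{T}L^{p}_{|x|}L^{\p}_{\theta}}<\infty,
\]
or
\[
s=\infty\quad\text{and}\quad\||x|^{\alpha}u_{3}\|_{L^{\infty}_{T}L^{p}_{|x|}L^{\p}_{\theta}}\le\varepsilon .
\]
\end{theorem}

\begin{remark}
Let us comment on the scope of these statements.
\begin{itemize}
\item The origin may be replaced by any point, and $u_{3}$ by the component in any fixed direction.
\item For $\p=p$ the assumption is exactly \eqref{weighted}, imposed on $u_{3}$ alone.
\item The number $m$ is large, so \eqref{indices} forces $\alpha$ to be close to $1$. We do not reach the unweighted case $\alpha=0$.
\end{itemize}
\end{remark}

We now describe the proof. As in \cite{CW,WWZ}, we test the local energy identity with the backward heat kernel in the variable $x_{3}$, so that the vertical flux contains a factor $u_{3}$. Under \eqref{TypeI3}, the direct estimate of this flux lets the scaled energy of a slab grow by a fixed factor at each dyadic scale. Such an estimate cannot give a bound, however small $A$ is.

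We show instead that a \emph{large} slab energy, of size $M^{2}$, must decrease. The reason is that $u_{3}$ is then much smaller than $u$. The equation for $u_{3}$ forces the pressure to be nearly independent of $x_{3}$, in a weak sense, over a height $H=M^{2/3}$. At height $H$ the weight makes $u_{3}$ small, and an enstrophy estimate shows that the pressure is small there. Hence it is small in the original slab as well. A virial identity then prevents the energy from concentrating horizontally. This has two effects: the vertical flux is only of order $M^{4/3}$, and a slowly decreasing horizontal weight removes more energy than this at each scale.

The use of virial identities to bound the kinetic energy by the pressure comes from Seregin and \v Sver\'ak \cite{SS}. The reconstruction of the velocity from $u_{3}$ and the vertical vorticity is the basis of \cite{CZ,NP}. A bound on the mollifications of $u$ was used to control the cubic flux in \cite{SZ}; our version relies on Hedberg's pointwise argument \cite{Hed}.

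Section 2 introduces the weighted energy and collects the basic local estimates. Section 3 proves its decay. In Section 4 we deduce a more general theorem that contains both results above.

\section{Local formulation of the problem}

We write $x=(x',x_{3})$ and $u=(u',u_{3})$. The operators $\nabla'$, $\Delta'$ act on $x'\in\R^{2}$, and $\langle x\rangle:=1+|x|$. Besides the balls $B_{r}(a)$ we use the cylinders
\[
Q_{r}(t,a):=(t-r^{2},t]\times B_{r}(a),\qquad
Z_{\rho}(a):=\{|x'-a'|<\rho,\ |x_{3}-a_{3}|<1\}.
\]
The centre is omitted when it is the origin. The notation $X\lesssim Y$ means $X\le CY$ with $C$ absolute. We shall need the $\varepsilon$-regularity theorem in the following form.

\begin{lemma}[{\cite{CKN}, \cite[Lemma 2.2]{ESS}}]\label{epsreg}
There is an absolute $\varepsilon_{*}>0$ such that every smooth solution on $Q_{1}$ with $\iint_{Q_{1}}(|u|^{3}+|P|^{3/2})\le\varepsilon_{*}$ satisfies $|u|+|\nabla u|+|\nabla^{2}u|\lesssim1$ on $Q_{1/2}$.
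\end{lemma}

The argument depends on a large parameter $M$ and a small absolute constant $\kappa\in(0,1)$. Set
\[
K:=M^{\kappa},\qquad\Lambda:=M^{9/10},\qquad R:=M^{20}.
\]
We write $X\la Y$ if $X\le K^{C}Y$ for all $M\ge M_{0}(\kappa)$, where $C$ is absolute and \emph{independent of $\kappa$}. This notation absorbs constants and powers of $\log M$. It is used finitely many times, and we fix $\kappa$ so small that every factor $K^{C}$ which occurs is at most $M^{1/1000}$. From now on $M\ge M_{0}$.

Fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $y\in\R^{2}$ let
\[
\gamma(y):=\frac{\chi(|y|/R)}{\Lambda^{2}+|y|^{2}},\qquad
\eta(y):=\int_{|y|}^{\infty}\frac{\lambda\,\chi(\lambda/R)}{\Lambda^{2}+\lambda^{2}}\,d\lambda .
\]
Then
\begin{equation}\label{eta}
\begin{gathered}
\one_{|y|\le R}\lesssim\eta\lesssim\chi(|y|/R)\log M,\qquad\nabla\eta=-y\gamma,\\
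|\nabla^{k}\eta|\lesssim(\Lambda+|y|)^{-k}\quad(k=1,2,3).
\end{gathered}
\end{equation}
The quantity we want to control is the scale invariant weighted energy
\begin{equation}\label{Edef}
\E(t,a,r):=\frac1r\int_{\R^{3}}|u(t,x)|^{2}\,e^{-(x_{3}-a_{3})^{2}/4r^{2}}\,\eta\Big(\frac{x'-a'}{r}\Big)\,dx .
\end{equation}
We write $\E_{M}$ when the dependence on $M$ matters.

\begin{definition}
Let $L>0$. We say that $u\in\HH(L)$ if $u$ is a strong solution on $[-L^{2},0]$ and there is a point $z\in\R^{3}$, called the \emph{pole}, such that
\begin{equation}\label{HL}
\E(t,a,r)\le M^{2}\max\Big(1,\frac rL\Big),\qquad
|u_{3}(t,x)|\le K\max\Big(\frac1{|x-z|},\frac1L\Big)
\end{equation}
for all $t\in[-L^{2},0]$, all $a,x\in\R^{3}$ and all $r>0$.
\end{definition}

Condition \eqref{HL} becomes weaker as $L$ decreases. Moreover, if $u\in\HH(L)$, $t_{0}\le0$ and $L_{1}^{2}\le L^{2}+t_{0}$, then
\begin{equation}\label{rescale}
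r\,u(t_{0}+r^{2}t,\,a+rx)\in\HH(L_{1}/r).
\end{equation}
We call this function the \emph{rescaling of $u$ at $(t_{0},a)$ by $r$}. For $u\in\HH(L)$ with $L\ge1$ we have at every time
\begin{equation}\label{Morrey}
\int_{Z_{R}(a)}|u|^{2}\lesssim M^{2},\qquad
\int_{B_{r}(a)}|u|^{2}\lesssim M^{2}r\max(1,r/L).
\end{equation}

Given an interval $I\subset[-1,0]$ and a radius $1\le\rho\le R$, let
\[
[f]_{c,b}:=\sup_{a\in\R^{3}}\|f\|_{L^{c}(I;L^{b}(Z_{\rho}(a)))} .
\]
Unless otherwise stated, $I=[-1,0]$ and $\rho=R$. A cylinder enlarged by an absolute factor is covered by a bounded number of its translates; we use this without comment.

\begin{lemma}\label{Pressure}
Let $u\in\HH(1)$. For all $I$ and $\rho$ as above and $c=1,2$,
\[
[P]_{c,2}\la[|u|^{2}]_{c,2}+R^{-1},\qquad
[P]_{1,1}\la[|u|^{2}]_{1,1}+R^{-1}[\,|u||\nabla u|\,]_{1,1}+R^{-1}.
\]
\end{lemma}

\begin{proof}
We have $P=-\frac13|u|^{2}+\sum\mathrm{p.v.}\,k_{ij}*(u_{i}u_{j})$, where $k_{ij}$ is homogeneous of degree $-3$ and has mean zero on spheres. By \eqref{Morrey}, the part of the kernel in $|x|>R^{4}$ contributes at most $CM^{2}R^{-4}$ pointwise. The part in $R^{-1}<|x|<R^{4}$ has $L^{1}$ norm $\lesssim\log M$, and the norms $[\,\cdot\,]_{c,b}$ are translation invariant.

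For the first inequality, the part in $|x|<R^{-1}$ is a local operator bounded on $L^{2}$. For the second, the cancellation bounds its action on $f$ by $C\int_{|y|<1/R}|y|^{-3}|f(x-y)-f(x)|\,dy$. The norm of this is $\lesssim R^{-1}[\nabla f]_{1,1}$.
\end{proof}

\begin{lemma}\label{Cacc}
If $u\in\HH(1)$, then
\[
[\nabla u]_{2,2}\la M,\qquad[|u|^{2}+|P|]_{1,1}+[|u|^{2}+|P|]_{1,2}\la M^{2}.
\]
\end{lemma}

\begin{proof}
Call the two left-hand sides $D$ and $X$. They are finite because $u$ is strong. Apply the inequality $\|f\|_{4}^{2}\lesssim\|f\|_{2}^{1/2}\|\nabla f\|_{2}^{3/2}$ to a cutoff of $u$. Together with \eqref{Morrey} and Lemma \ref{Pressure}, it gives
\[
X\la M^{1/2}(M+D)^{3/2}.
\]
Next we use the local energy identity
\begin{equation}\label{LEI}
\frac{d}{dt}\int|u|^{2}\varphi+2\int|\nabla u|^{2}\varphi
=\int|u|^{2}(\partial_{t}+\Delta)\varphi+\int(|u|^{2}+2P)\,u\cdot\nabla\varphi
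\end{equation}
with $\varphi=\chi(|x_{3}-a_{3}|)\chi(|x'-a'|/R)$. Here
\[
|u\cdot\nabla\varphi|\lesssim K+K|x-z|^{-1}\one_{B_{1}(z)}+R^{-1}|u|,
\]
and the last two terms have $L^{2}$ norm $\lesssim K$ on the support of $\varphi$. Integrating in time and taking the supremum over $a$, we get $D^{2}\lesssim M^{2}+KX$. Young's inequality completes the proof.
\end{proof}

\section{Decay estimates for the weighted energy}

We begin with the pressure in a slab far from the pole. Fix $\mu_{0}\in C_{c}^{\infty}(-1,1)$ with $\mu_{0}\ge0$ and $\int\mu_{0}=1$. Given $H\ge2$, choose $b\in\{-10H,10H\}$ with $|b-z_{3}|\ge10H$, and put
\begin{equation}\label{bar}
\mu(x_{3}):=\frac1H\,\mu_{0}\Big(\frac{x_{3}-b}{H}\Big),\qquad
\overline f(t,x'):=\int f(t,x',x_{3})\,\mu(x_{3})\,dx_{3}.
\end{equation}

\begin{lemma}\label{Far}
Let $u\in\HH(L)$, $2\le H\le L$ and $a=(a',b)$. Let $I\subset[-1,0]$ be an interval of length $\tau$. Suppose that $|u_{3}|\le\sigma/H$ on $I\times B_{3H}(a)$, where $\sigma\le K$; this always holds with $\sigma=K$. Then
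\begin{equation}\label{FarEst}
\Big(\frac1\tau\int_{I}\int_{|x'-a'|<H}|\overline P|^{2}\,dx'dt\Big)^{1/2}\la\frac{M^{2}}{H}+\frac{\sigma M}{\sqrt\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Rescale at $(0,a)$ by $H$ and keep the name $u$. Now $u\in\HH(1)$, and $|u_{3}|\le K$ for $|x_{3}|\le9$. Also $|u_{3}|\le\sigma$ on $I'\times B_{3}$, where $I'\subset[-1/4,0]$ has length $\tau/H^{2}$. We claim that, for $t\in I'$,
\begin{equation}\label{FarClaim}
\Big\|\int P\mu_{0}\,dx_{3}\Big\|_{L^{2}(|x'|<1)}\la M^{2}+\sigma\|\nabla u(t)\|_{L^{2}(B_{3})}.
\end{equation}
By Lemma \ref{Cacc}, the root mean square of the right-hand side over $I'$ is $\la M^{2}+\sigma MH\tau^{-1/2}$. Undoing the scaling divides the norm by $H$. So \eqref{FarEst} follows from the claim.

Let $\omega=\nabla\times u$. Then $(\partial_{t}+u\cdot\nabla-\Delta)\omega_{3}=\nabla\cdot(u_{3}\omega)$. With $\varphi=\chi(|x_{3}|/3)\chi(|x'|/R)$ and $f=\varphi^{2}\omega_{3}$ we get
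\[
\frac12\frac d{dt}\int f^{2}+\int|\nabla f|^{2}
=\int\omega_{3}^{2}|\nabla\varphi^{2}|^{2}+2\int\varphi^{3}\omega_{3}^{2}\,u\cdot\nabla\varphi-\int u_{3}\,\omega\cdot\nabla(\varphi^{2}f).
\]
In the next two displays the norms are taken on the support of $\varphi$. Since $\varphi^{3}\omega_{3}^{2}=|\omega_{3}|^{1/2}|f|^{3/2}$, the term containing $u'\cdot\nabla'\varphi$ is at most
\[
CR^{-1}\|u\|_{2}\|\omega_{3}\|_{2}^{1/2}\|f\|_{6}^{3/2}\le\tfrac14\|\nabla f\|_{2}^{2}+C\|\omega_{3}\|_{2}^{2}.
\]
In the remaining terms we use $|u_{3}|\le K$. This yields
\[
\frac d{dt}\|f\|_{2}^{2}\lesssim K^{2}\|\nabla u\|_{2}^{2}.
\]
By Lemma \ref{Cacc} there is a time in $[-1,-1/2]$ at which $\|f\|_{2}\la M$. Integrating from that time, and using the same lemma, we find $\|\omega_{3}(t)\|_{L^{2}(B_{3})}\la M$ for all $t\in I'$.

Let $v=\chi(|x|)u$. Its Fourier transform satisfies
\[
|\xi'||\widehat v|\le|\xi_{1}\widehat v_{2}-\xi_{2}\widehat v_{1}|+|\xi\cdot\widehat v|+2|\xi||\widehat v_{3}|.
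\]
Multiply by $|\widehat v|$, integrate, and use $\dot H^{1/2}(\R^{2})\subset L^{4}(\R^{2})$. We obtain
\begin{align*}
\int\|v\|^{2}_{L^{4}(\R^{2})}\,dx_{3}
&\lesssim\|v\|_{2}\big(\|\partial_{1}v_{2}-\partial_{2}v_{1}\|_{2}+\|\nabla\cdot v\|_{2}\big)+\|v_{3}\|_{2}\|\nabla v\|_{2}\\
&\la M^{2}+\sigma\|\nabla u\|_{L^{2}(B_{3})}.
\end{align*}
For $h=v_{i}v_{j}$, the theorems of Plancherel and Minkowski give
\[
\Big\|\int\mu_{0}\,R_{i}R_{j}h\,dx_{3}\Big\|_{L^{2}(\R^{2})}
\lesssim\|\widehat\mu_{0}\|_{1}\sup_{\xi_{3}}\|\widehat h(\cdot,\xi_{3})\|_{L^{2}(\R^{2})}
\lesssim\int\|h\|_{L^{2}(\R^{2})}\,dx_{3}.
\]
Finally $u\otimes u-v\otimes v$ vanishes on $B_{2}$. By \eqref{Morrey}, it contributes at most $CM^{2}$ to $P$ on $Z_{1}$. This proves \eqref{FarClaim}.
\end{proof}

A virial identity carries this information back to the slab $|x_{3}|<1$.

\begin{proposition}\label{Virial}
Let $u\in\HH(L)$, $2\le H\le\min(L,R)$ and $1\le\ell\le H$. Let $I\subset[-1,0]$ be an interval of length $\tau$. Suppose that, for some $\sigma\le K$,
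\begin{equation}\label{sigma}
|u_{3}|\le\sigma\max(|x-z|^{-1},H^{-1})\qquad\text{on }I\times B_{20H}.
\end{equation}
Then
\begin{equation}\label{VirialEst}
\frac1{\ell\tau}\int_{I}\int_{Z_{\ell}}|u|^{2}\la\frac{M^{2}}H+\sigma\Big(\frac{H^{2}}\tau+\frac M{\sqrt\tau}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta(x_{3})$ be the multiple of $\chi(|x_{3}|)$ with integral $1$, and set
\[
\psi(x'):=(\ell^{2}+|x'|^{2})^{1/2}\chi(|x'|/H),\qquad g(x_{3}):=\int_{-\infty}^{x_{3}}(\beta-\mu).
\]
Then $|g|\le1$, and $g$ vanishes for $|x_{3}|\ge11H$. Consider the compactly supported vector field
\[
X:=(\beta\nabla'\psi,\,-g\Delta'\psi)=\nabla(\beta\psi)-Fe_{3},\qquad F:=\psi\,\partial_{3}\beta+g\Delta'\psi .
\]
It has two useful properties. First, $\nabla\cdot X=\mu\Delta'\psi$, so that only the far pressure appears when we test the equation with $X$. Second, $\int u\cdot X=-\int u_{3}F$ and $\int u\cdot\Delta X=-\int u_{3}\Delta F$, so that the linear terms involve only $u_{3}$. Therefore
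\begin{equation}\label{identity}
\begin{split}
\int\beta\,u'\otimes u':\nabla'^{2}\psi={}&-\frac d{dt}\int u_{3}F+\int u_{3}\Delta F-\int_{\R^{2}}\overline P\,\Delta'\psi\\
&+\int u_{3}\big(u\cdot\nabla(g\Delta'\psi)-\partial_{3}\beta\,u'\cdot\nabla'\psi\big).
\end{split}
\end{equation}
The Hessian of $\psi$ is nonnegative for $|x'|\le2H$, is at least $c/\ell$ for $|x'|\le\ell$, and is $O(1/H)$ for $|x'|\ge2H$. So the left-hand side is at least
\[
\frac c\ell\int_{Z_{\ell}}|u'|^{2}-\frac{CM^{2}}H .
\]

To bound the right-hand side, split the support of $X$ into the layers $Y_{j}=\{|x'|\le3H,\ |x_{3}-j|\le1/2\}$, with $j\in\mathbb Z$ and $|j|\le12H$. By \eqref{Morrey} and \eqref{sigma},
\[
\|u\|_{L^{2}(Y_{j})}\lesssim M,\quad\|u_{3}\|_{L^{2}(Y_{j})}\la\sigma,\quad
\|\langle x'\rangle^{-2}u_{3}\|_{L^{2}(Y_{j})}\lesssim\frac{\sigma}{\langle j-z_{3}\rangle}+\frac\sigma H .
\]
Since $|F|+|\Delta F|\lesssim H\one_{|x_{3}|\le3}+\langle x'\rangle^{-1}$, we have $\int|u_{3}|(|F|+|\Delta F|)\la\sigma H^{2}$ at each time in $I$. The last integrand in \eqref{identity} is bounded by
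\[
C|u_{3}||u|\big(\one_{|x_{3}|\le3}+\mu+\langle x'\rangle^{-2}\big),
\]
whose integral is $\la\sigma M$. Lastly $\|\Delta'\psi\|_{L^{2}(\R^{2})}\la1$, so Lemma \ref{Far} controls the time average of the pressure term.

Averaging \eqref{identity} over $I$ gives \eqref{VirialEst} for $u'$. The component $u_{3}$ adds a term $\la\sigma^{2}\le\sigma M$.
\end{proof}

\begin{corollary}\label{NC}
Let $u\in\HH(M^{2/3})$ and $1\le\ell\le R$, and let $I\subset[-1,0]$ be an interval of length $\tau\ge M^{-1}$. Then, for every $a\in\R^{3}$,
\[
\int_{I}\int_{Z_{\ell}(a)}(|u|^{2}+|P|)\la\ell\,M^{4/3}\tau^{2/3}.
\]
\end{corollary}

\begin{proof}
Translate $a$ to the origin, and take $\sigma=K$ and $H=(M^{2}\tau)^{1/3}$. The bound for $|u|^{2}$ follows from \eqref{VirialEst} if $\ell\le H$, and from \eqref{Morrey} if $\ell\ge H$. The bound for $P$ then follows from Lemmas \ref{Pressure} and \ref{Cacc}.
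\end{proof}

This estimate holds on short time intervals, and we use that to get a bound at each fixed time. Fix $\phi\in C_{c}^{\infty}(Z_{1})$ with $\phi\ge0$ and $\int\phi=1$, and let
\[
S_{\ell}f(x):=\int\phi(y)\,f\big(x'-\ell y',\,x_{3}-\min(\ell,1)y_{3}\big)\,dy .
\]
Let $\MM(t,x)$ be the supremum, over $0<\ell\le M^{1/4}$, of the mean of $|\nabla u(t,\cdot)|$ on the cylinder $\{|y'-x'|<\ell,\ |y_{3}-x_{3}|<\min(\ell,1)\}$. For these $\ell$ and every open set $\Omega$,
\begin{equation}\label{max}
|u-S_{\ell}u|\lesssim\ell\,\MM,\qquad
\|\MM\|_{L^{2}(\Omega)}\lesssim\|\nabla u\|_{L^{2}(\Omega+Z_{M^{1/4}})}.
\end{equation}
The first inequality follows from $|\partial_{\ell}S_{\ell}u|\lesssim\MM$. The second is the Hardy--Littlewood theorem, applied in $x'$ and then in $x_{3}$.

\begin{lemma}\label{L4}
If $u\in\HH(M)$, then on $[-1,0]\times\R^{3}$
\begin{equation}\label{Hedberg}
|u|^{4}\la M^{17/10}\,\MM^{2}+M^{6/5}|u|^{2}.
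\end{equation}
Consequently $[|u|^{2}+|P|]_{2,2}^{2}\la M^{37/10}$.
\end{lemma}

\begin{proof}
Suppose for the moment only that $u\in\HH(M^{2/3})$. Let $t\in[-1,0]$ and $1\le\ell\le M^{1/4}$. Choose an interval $I\subset[-1,0]$ containing $t$, of length $\tau=\ell^{9/5}M^{-4/5}$. By Corollary \ref{NC},
\[
\frac1\tau\int_{I}|S_{\ell}u'(\cdot,x)|\la\ell^{-1/2}M^{2/3}\tau^{-1/6}=(M/\ell)^{4/5}.
\]
We have $\partial_{t}u'=-\nabla'\cdot(u'\otimes u')-\nabla'P-\partial_{3}(u_{3}u')+\Delta u'$. Moving the derivatives onto the kernel of $S_{\ell}$, we get
\begin{align*}
\int_{I}|\partial_{t}S_{\ell}u'(\cdot,x)|
&\lesssim\int_{I}\int_{Z_{\ell}(x)}\Big(\frac{|u|^{2}+|P|}{\ell^{3}}+\frac{(1+|u_{3}|)|u|}{\ell^{2}}\Big)\\
&\la\frac{M^{4/3}\tau^{2/3}}{\ell^{2}}+\frac{\tau M}{\ell}\lesssim(M/\ell)^{4/5}.
\end{align*}
Since $|S_{\ell}u_{3}|\lesssim K$, we conclude that $|S_{\ell}u(t,x)|\la(M/\ell)^{4/5}$. Hence
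\begin{equation}\label{Besov}
|S_{\ell}u(t,x)|\la M^{17/20}/\ell .
\end{equation}

If $u\in\HH(M)$, then \eqref{Besov} also holds for $\ell<1$: apply the case $\ell=1$ to the rescaling at $(t,x)$ by $\ell$. By \eqref{max},
\[
|u|\la\ell\,\MM+M^{17/20}/\ell\qquad\text{for all }0<\ell\le M^{1/4}.
\]
Take $\ell=\min\big((M^{17/20}/\MM)^{1/2},M^{1/4}\big)$. Then either $|u|^{2}\la M^{17/20}\MM$ or $|u|\la M^{3/5}$, which proves \eqref{Hedberg}. The last assertion follows from \eqref{max} and Lemmas \ref{Pressure} and \ref{Cacc}.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{Decay}
If $u\in\HH(M)$, then for every $a\in\R^{3}$
\[
\E(0,a,1)\le\max\big(M^{1.99},\ \E(-1,a,\sqrt2)-1\big).
\]
\end{proposition}

\begin{proof}
We may take $a=0$. For $t\in[-1,0]$ let
\[
r=\sqrt{1-t},\qquad y=x'/r,\qquad\Phi=r^{-1}e^{-x_{3}^{2}/4r^{2}}.
\]
In this proof $\eta$ and $\gamma$ are evaluated at $y$, so they vanish for $|x'|\ge5R$. Define
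\[
E:=\int|u|^{2}\eta\Phi=\E(t,0,r),\qquad D:=\int|\nabla u|^{2}\eta\Phi,\qquad J:=\int|u|^{2}|y|^{2}\gamma\Phi .
\]
We have $(\partial_{t}+\partial_{3}^{2})\Phi=0$ and, by \eqref{eta},
\[
\partial_{t}\eta=-\frac{|y|^{2}\gamma}{2r^{2}}\le-\frac{|y|^{2}\gamma}4,\qquad|\nabla'\eta|\le|y|\gamma\le\gamma^{1/2}.
\]
Thus \eqref{LEI} gives
\begin{equation}\label{balance}
\begin{split}
\frac{dE}{dt}+2D+\frac J4\le{}&\int|u|^{2}\Phi\,\Delta'\eta+\int(|u|^{2}+2P)\,u_{3}\,\eta\,\partial_{3}\Phi\\
&+\int(|u|^{2}+2P)\,\Phi\,u'\cdot\nabla'\eta .
\end{split}
\end{equation}
Call a function of time \emph{negligible} if its norm in $L^{1}(-1,0)$ is $\la M^{7/5}$. We estimate integrals on the layers $Y_{j}=Z_{5R}((0,0,j))$, $j\in\mathbb Z$. The Gaussian factor makes the sum over $j$ converge, even after a loss of a power of $\langle j\rangle$. For instance, the first integral in \eqref{balance} is $O(M^{2}\Lambda^{-2})$, so it is negligible.

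\subsection*{The vertical flux}
We show that the second integral in \eqref{balance} is negligible. Let $q=|u|^{2}+|P|$, and recall that $|u_{3}|\le K/M+K/|x-z|$. By Lemma \ref{Cacc} the term $K/M$ contributes $\la M$. It suffices to prove, uniformly in $j$, that
\begin{equation}\label{vertical}
\int_{-1}^{0}\int_{Y_{j}}\frac{q}{|x-z|}\la M^{4/3}.
\end{equation}
Corollary \ref{NC} gives $\int_{-1}^{0}\int_{Z_{\ell}((z',j))}q\la\ell M^{4/3}$ for $1\le\ell\le R$. For dyadic $\ell\le1$, apply it to the rescalings by $\ell$ and sum over $\ell^{-2}$ time intervals. This gives $\int_{-1}^{0}\int_{B_{\ell}(z)}q\la\ell M^{4/3}$.

Summing over $O(\log M)$ dyadic scales, we are left with the regions $|x'-z'|\ge R$ and $|x-z|\le R^{-1}$. By the bounds for $[q]_{1,1}$ and $[q]_{1,2}$, they contribute $\la M^{2}R^{-1}$ and $\la M^{2}R^{-1/2}$ respectively. This proves \eqref{vertical}.

\subsection*{The horizontal flux of kinetic energy and of far pressure}
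Define $\overline P$ by \eqref{bar} with $H=M^{2/3}$. By Young's inequality,
\begin{equation}\label{Young}
\Big|\int(|u|^{2}+2\overline P)\,\Phi\,u'\cdot\nabla'\eta\Big|\le\frac J8+C\int\big(|u|^{4}+\overline P^{2}\big)\gamma\Phi .
\end{equation}
The function $\Lambda^{2}+|x'|^{2}$ varies by a bounded factor on each disc of radius $H$. Lemma \ref{Far}, with $\sigma=K$ and $\tau=1$, therefore gives
\begin{equation}\label{Pbar}
\int_{-1}^{0}\int\overline P^{2}\gamma\Phi\la\frac{M^{4}}{H^{4}}\int_{|x'|\le6R}\frac{dx'}{\Lambda^{2}+|x'|^{2}}\la M^{4/3}.
\end{equation}
Next we claim that
\begin{equation}\label{absorb}
M^{17/10}\int\MM^{2}\gamma\Phi\la M^{-1/10}D+\text{a negligible term}.
\end{equation}
Consider first the sets $Z_{R/2}((0,0,j))$ with $|j|\le\log K$, and enlarge them as in \eqref{max}. On each enlarged set $\eta\gtrsim1$, and $\Phi$ varies by a factor at most $e^{C\langle j\rangle}\la1$. Since $\gamma\le M^{-9/5}$, these sets contribute $\la M^{-1/10}D$. Outside them we have $\gamma\Phi\le M^{-10}e^{-x_{3}^{2}/16}$ for $M\ge M_{0}$. That contribution is negligible by \eqref{max} and Lemma \ref{Cacc}, and the claim follows.

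Since $M^{6/5}\int|u|^{2}\gamma\Phi\lesssim M^{6/5+2-9/5}=M^{7/5}$, the estimates \eqref{Hedberg}, \eqref{Pbar} and \eqref{absorb} show that the last integral in \eqref{Young} is $\la M^{-1/10}D$ plus a negligible term.

\subsection*{The horizontal flux of the remaining pressure}
It remains to treat $2\int(P-\overline P)\,\Phi\,u'\cdot\nabla'\eta$. Let
\[
\delta=M^{-3/10},\qquad G:=\Phi\,S_{\delta}u'\cdot\nabla'\eta .
\]
By \eqref{max}, replacing $\Phi\,u'\cdot\nabla'\eta$ with $G$ causes an error of at most a constant times
\begin{multline*}
\delta\int(|P|+|\overline P|)\,\MM\,\gamma^{1/2}\Phi\\
\le\int\big(M^{17/10}\MM^{2}+\overline P^{2}\big)\gamma\Phi+\delta^{2}\int_{|x'|\le5R}\big(M^{-17/10}P^{2}+\MM^{2}\big)\Phi .
\end{multline*}
The first integral on the right is covered by \eqref{Pbar} and \eqref{absorb}. By \eqref{max} and Lemmas \ref{Cacc} and \ref{L4}, the second term has time integral $\la\delta^{2}M^{2}=M^{7/5}$.

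To estimate $\int(P-\overline P)G$ we use the equation for $u_{3}$. Define
\[
\mathcal Tf(x):=\int\mu(\lambda)\int_{\lambda}^{x_{3}}f(x',\zeta)\,d\zeta\,d\lambda .
\]
Then $\mathcal T\partial_{3}f=f-\overline f$ and $|\mathcal Tf|\le\int_{|\zeta|\le11H+|x_{3}|}|f|\,d\zeta$. Applying $\mathcal T$ to
\[
\partial_{3}P=(\Delta'-\partial_{t})u_{3}-\nabla'\cdot(u_{3}u')+\partial_{3}h,\qquad h:=\partial_{3}u_{3}-u_{3}^{2},
\]
we find
\[
P-\overline P=(\Delta'-\partial_{t})W-\nabla'\cdot V+U,
\]
where $W=\mathcal Tu_{3}$, $V=\mathcal T(u_{3}u')$ and $U=h-\overline h$. Hence
\begin{equation}\label{parts}
\int(P-\overline P)G=-\frac d{dt}\int WG+\int W(\partial_{t}+\Delta')G+\int(V\cdot\nabla'G+UG).
\end{equation}

Let $\|\cdot\|_{j}$ be the norm of $L^{2}((-1,0)\times Y_{j})$. We have
\[
\|u_{3}u\|_{j}\la M\big(\langle j-z_{3}\rangle^{-1}+M^{-1}\big).
\]
Away from $B_{1}(z)$ this follows from \eqref{HL} and \eqref{Morrey}. On $B_{1}(z)$ it follows from Hardy's inequality and Lemma \ref{Cacc}. Summing over the layers which enter $\mathcal T$, and using Lemma \ref{Cacc} for $\partial_{3}u_{3}$, we get the first of the bounds
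\begin{equation}\label{UVW}
\|U\|_{j}+\|V\|_{j}\la\langle j\rangle M,\qquad
|W|\la\langle j\rangle\Big(1+\log_{+}\frac1{|x'-z'|}\Big)\quad\text{on }Y_{j}.
\end{equation}
The second is obtained by integrating \eqref{HL} in $x_{3}$.

By \eqref{eta}, the field $\Phi\nabla'\eta$, its time derivative, and its first and second horizontal derivatives are all bounded by a constant times
\[
w:=(\Lambda+|x'|)^{-1}e^{-x_{3}^{2}/16}\,\one_{|x'|\le5R}.
\]
Note that $w\le\Lambda^{-1}$ and $\|wW\|_{L^{2}(Y_{j})}\la e^{-cj^{2}}$. It follows that
\begin{equation}\label{WG}
\Big|\int WG\Big|\la M\qquad\text{for all }t\in[-1,0].
\end{equation}
It also follows that the last integral in \eqref{parts} has norm $\la M^{2}/\Lambda$ in $L^{1}(-1,0)$, so it is negligible.

Let $f_{\delta}(x)$ be the mean of $f$ over $B_{2\delta}(x)$. In the equation for $S_{\delta}u'$ we move one derivative onto the kernel, and obtain
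\[
|(\partial_{t}+\Delta')G|\lesssim\delta^{-1}w\,\big((|u|+|\nabla u|)_{\delta}+q_{\delta}\big).
\]
Multiply by $|W|$ and integrate in space and time. The first term contributes $\la\delta^{-1}M=M^{13/10}$. The logarithm in \eqref{UVW} belongs to $L^{2}(\R^{2})$, so the second term contributes
\[
\la\delta^{-1}\Lambda^{-1}\big([q]_{1,1}+[q]_{1,2}\big)\la M^{7/5}.
\]
Thus the right-hand side of \eqref{parts} equals $-\frac d{dt}\int WG$ plus a negligible term.

\subsection*{Conclusion}
By the choice of $\kappa$, the terms $\la M^{-1/10}D$ are absorbed by the left-hand side of \eqref{balance}. Integrating in time and using \eqref{WG}, we arrive at
\begin{equation}\label{almost}
E(0)+\frac18\int_{t}^{0}J\le E(t)+M^{1.41},\qquad-1\le t\le0 .
\end{equation}
Suppose that $E(0)>M^{1.99}$. Then $E(t)\ge\frac12M^{1.99}$ on $[-1,0]$. By Corollary \ref{NC}, the region $|x'|\le M^{0.65}$ contributes $\la M^{0.65+4/3}$ to $\int_{-1}^{0}E$, and this is less than $\frac14M^{1.99}$. In the complementary region, \eqref{eta} gives $\eta\la M^{1/2}|y|^{2}\gamma$. Therefore
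\[
M^{1.99}\la M^{1/2}\int_{-1}^{0}J,\qquad\text{and so}\qquad\int_{-1}^{0}J\ge M^{1.48}.
\]
Now \eqref{almost} with $t=-1$ gives $E(0)\le E(-1)-1$.
\end{proof}

Proposition \ref{Virial} also yields regularity once $u_{3}$ is smaller than a negative power of $M$.

\begin{lemma}\label{Reg}
Let $u\in\HH(R)$, and suppose that
\[
|u_{3}|\le R^{-3}\max(|x-z|^{-1},R^{-1})\qquad\text{on }[-1,0]\times B_{21R}.
\]
Then $|u|+|\nabla u|\lesssim1$ and $|\partial_{t}u|\lesssim M^{2}$ on $Q_{1/4}$.
\end{lemma}

\begin{proof}
Let $\Omega=(-1,0)\times B_{2M^{2}}$. Apply Proposition \ref{Virial} with $H=R$, $\sigma=R^{-3}$, $\tau=1$ and $\ell=2M^{2}$, centred at the points $(0,0,j)$ with $|j|\le2M^{2}+1$. This gives $\iint_{\Omega}|u|^{2}\la M^{-14}$. Lemma \ref{L4} gives $\iint_{\Omega}|u|^{4}\la M^{6}$. Hence $\iint_{\Omega}|u|^{3}\la M^{-4}$.

By the Calder\'on--Zygmund theorem, the pressure $P_{1}$ generated by $\one_{B_{2M^{2}}}u\otimes u$ satisfies $\iint_{Q_{1}}|P_{1}|^{3/2}\la M^{-4}$. By \eqref{Morrey}, $|P-P_{1}|\lesssim M^{-2}$ on $Q_{1}$. So Lemma \ref{epsreg} applies, and $u$ is bounded in $C^{2}_{x}$ on $Q_{1/2}$.

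Now split $u\otimes u$ with a smooth cutoff which is supported in $B_{1/2}$ and equals $1$ on $B_{1/3}$. On $Q_{1/4}$ the inner part contributes $O(1)$ to $\nabla P$, and the outer part $O(M^{2})$ by \eqref{Morrey}. The equation then gives the bound for $\partial_{t}u$.
\end{proof}

\section{Proof of the main results}

Theorems \ref{Main} and \ref{Mixed} are special cases of a statement in which $u_{3}$ is measured only in the mean. Set
\[
m:=2800/\kappa,\qquad N:=200/\kappa .
\]
Extend $u$ by zero to negative times. For $x\ne0$, define
\[
\mathcal A(t,x):=d(x)\Big(\frac1{|Q|}\iint_{Q}|u_{3}|^{m}\Big)^{1/m},\qquad Q=Q_{d(x)/2}(t,x).
\]

\begin{theorem}\label{General}
There are absolute constants $C,\varepsilon_{0}>0$ such that the following holds for every strong solution $u$ on $[0,T)$.
\begin{enumerate}
\item For all $t_{1}<T$,
\[
\sup_{t\le t_{1},\,x}d(x)|u(t,x)|\le C_{u}\Big(1+\sup_{t\le t_{1},\,x}\mathcal A(t,x)\Big)^{N},
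\]
where $C_{u}$ depends only on $T$ and on $\sup_{t\le T/2}\|u(t)\|_{H^{2}}$.
\item If $\mathcal A$ is bounded and $\limsup_{(t,x)\to(T,0)}\mathcal A\le A_{0}$, then
\[
\limsup_{(t,x)\to(T,0)}|x||u(t,x)|\le C(1+A_{0})^{N}.
\]
\item If moreover $A_{0}\le\varepsilon_{0}$, then $u$ does not blow up.
\end{enumerate}
\end{theorem}

We first restate the results of Section 3 in the original variables. From now on the pole is $z=0$.

\begin{lemma}\label{Unscaled}
Let $0<L\le1$ and $L^{2}\le t<T$. Suppose that \eqref{HL} holds at all times in $[t-L^{2},t]$. Then, with $\rho=\min(|x|,L)$ and $x\neq0$,
\begin{gather}
\E(t,a,r)\le\max\big(M^{1.99},\,\E(t-r^{2},a,\sqrt2\,r)-1\big)\qquad\text{for }r\le L/M,\label{Ua}\\
\rho\,|u(t,x)|\lesssim R^{5},\label{Ub}\\
\rho\,|u_{3}(t,x)|\lesssim R^{-4}+K^{1/2}\mathcal A(t,x).\label{Uc}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{Ua} is Proposition \ref{Decay}, rescaled.

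For the other two, let $r=\rho R^{-5}$. The rescaling of $u$ at $(t,x)$ by $r$ belongs to $\HH(R)$. On $B_{21R}$ its third component is at most $2KR^{-5}\le R^{-4}$. By Lemma \ref{Reg},
\[
|u|\lesssim r^{-1},\quad|\nabla u|\lesssim r^{-2},\quad|\partial_{t}u|\lesssim M^{2}r^{-3}\qquad\text{on }Q_{r/4}(t,x).
\]
This contains \eqref{Ub}. It also shows that the oscillation of $u$ on $Q'=Q_{\rho R^{-14}}(t,x)$ is $\lesssim R^{-4}/\rho$. By H\"older's inequality and $\rho\le d(x)$, the mean of $|u_{3}|$ on $Q'$ is at most
\[
\Big(\frac{d(x)R^{14}}{\rho}\Big)^{5/m}\frac{\mathcal A(t,x)}{d(x)}\le\frac{R^{70/m}\mathcal A(t,x)}\rho .
\]
Since $R^{70/m}=K^{1/2}$, this proves \eqref{Uc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
We treat the three assertions in order.

\subsection*{The a priori bound}
Let $L=\min(1,\sqrt{T/2})$, and let $A_{1}$ be the supremum of $\mathcal A$ for $t\le t_{1}$. Take any $M\ge C'(1+A_{1})^{2/\kappa}$, where $C'$ is large and has the dependence allowed for $C_{u}$. Consider
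\[
e(t):=\sup_{a,r}\E(t,a,r),\qquad k(t):=\sup_{x}\,\min(|x|,L)\,|u_{3}(t,x)| .
\]
The trace inequality on horizontal planes gives $e(t)\lesssim\|u(t)\|_{H^{1}}^{2}\log M$. Thus $\sqrt{e(t)}$ and $k(t)$ are continuous seminorms of $u(t)\in H^{2}$, and so $e$ and $k$ are continuous. If $C'$ is large, then
\begin{equation}\label{improved}
e(t)\le M^{2}-1,\qquad k(t)\le K/2
\end{equation}
for all $t\le T/2$.

Suppose that $T/2\le t\le t_{1}$, and that $e\le M^{2}$ and $k\le K$ on $[0,t]$. Then Lemma \ref{Unscaled} applies at time $t$. For $r\le L/M$, \eqref{Ua} gives $\E(t,a,r)\le M^{2}-1$. For $r\ge L/M$, the energy inequality gives
\[
\E(t,a,r)\le CL^{-1}\|u_{0}\|_{2}^{2}\,M\log M\le M^{2}-1 .
\]
By \eqref{Uc}, $k(t)\le C(1+K^{1/2}A_{1})\le K/2$. So \eqref{improved} holds at time $t$.

By continuity, \eqref{improved} holds on all of $[0,t_{1}]$. Now \eqref{Ub} gives $d(x)|u|\lesssim M^{100}/L$ for $T/2\le t\le t_{1}$. Choosing $M=C'(1+A_{1})^{2/\kappa}$ proves the first assertion.

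\subsection*{The universal bound}
Say that $M$ is \emph{admissible} if there are $L\le1$ and $t_{0}\in[0,T)$ such that \eqref{HL} holds at all times in $[t_{0},T)$. Since $\mathcal A$ is bounded, the previous step shows that every sufficiently large $M$ is admissible. Let
\[
M_{1}:=C_{1}(1+A_{0})^{2/\kappa},
\]
where $C_{1}\ge2M_{0}$ is a large absolute constant. We claim that if $M\ge M_{1}$ is admissible, then so is $M/2$.

After decreasing $L$ we may assume $t_{0}+2L^{2}<T$. Let $n=\lceil M^{2}\rceil$ and $r_{1}=2^{-n}L/M$. Given $t\ge t_{0}+2L^{2}$ and $r\le r_{1}$, apply \eqref{Ua} at the times $t-(2^{i}-1)r^{2}$ and scales $2^{i/2}r$, for $0\le i<n$. This gives
\[
\E_{M}(t,a,r)\le\max(M^{1.99},M^{2}-n)=M^{1.99}.
\]
The definition of $\eta$ shows that $\E_{M/2}\le4\E_{M}$. Hence $\E_{M/2}\le(M/2)^{2}$ for $r\le r_{1}$, and $\E_{M/2}\le4M^{2}r/r_{1}$ for $r\ge r_{1}$.

By \eqref{Uc}, there is $r_{2}\in(0,L]$ such that, for $|x|\le r_{2}$ and $t$ close to $T$,
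\[
|x||u_{3}|\le C\big(1+K^{1/2}(1+A_{0})\big)\le K/2\le(M/2)^{\kappa}.
\]
For $|x|\ge r_{2}$ we have $|u_{3}|\le K/r_{2}$. So, for $t$ close to $T$, \eqref{HL} holds with $M/2$ in place of $M$ and $\min(r_{1}/16,r_{2}/2)$ in place of $L$. This proves the claim.

Starting from $2^{i}M_{1}$ with $i$ large, we conclude that $M_{1}$ is admissible. The second assertion is now \eqref{Ub}.

\subsection*{Regularity}
Take $\varepsilon_{0}\le1$. By the previous step with $A_{0}=1$, the absolute constant $M=2^{2/\kappa}C_{1}$ is admissible. If $\varepsilon_{0}$ is small enough, \eqref{Uc} gives
\[
\limsup_{(t,x)\to(T,0)}|x||u_{3}|\le C(R^{-4}+K^{1/2}\varepsilon_{0})<R^{-3}.
\]
Hence there is a fixed $r>0$ such that, for all $t$ close to $T$, the rescaling at $(t,0)$ by $r$ satisfies the assumptions of Lemma \ref{Reg}. So $u$ is bounded on $[0,T)\times B_{r/4}$. It is bounded elsewhere by the first assertion.
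\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assumption \eqref{TypeI3} implies $\mathcal A\le2A$. So everything follows from Theorem \ref{General}, except the statement about $\sqrt{T-t}\,|u|$.

Suppose that $\sqrt{T-t}\,|u_{3}|\le A_{2}$, with $A_{2}\ge1$. Choose $M$ and $L$ so that \eqref{improved} holds on $[0,T)$. For $t\ge T/2$ let
\[
r=\frac{\min(L,\sqrt{T-t})}{A_{2}R^{4}} .
\]
The rescaling at any point $(t,x)$ by $r$ belongs to $\HH(R)$, and its third component is at most $R^{-4}$. Lemma \ref{Reg} gives $|u(t,x)|\lesssim1/r$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mixed}]
By weak--strong uniqueness, $u$ coincides with the strong solution up to the maximal time $T_{*}$ of the latter. Suppose that $T_{*}\le T$. We claim that, for $t<T_{*}$,
\begin{equation}\label{Holder}
\mathcal A(t,x)\lesssim\big\||\cdot|^{\alpha}u_{3}\big\|_{L^{s}((t-d(x)^{2},t);\,L^{p}_{|x|}L^{\p}_{\theta})}.
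\end{equation}
If $|x|\le1$, the ball $B_{d(x)/2}(x)$ lies in a shell of radius comparable to $|x|$. Then \eqref{Holder} follows from H\"older's inequality and \eqref{indices}. If $|x|\ge1$, the ball lies in the product of a radial interval of length $1$ and a spherical cap of measure comparable to $|x|^{-2}$. H\"older's inequality then gives \eqref{Holder} with the extra factor $|x|^{2/\p-2/p-\alpha}$. This factor is at most $1$, because $\alpha\ge1-5/m\ge2/m$.

Thus $\mathcal A$ is bounded. If $s<\infty$, then $\mathcal A\to0$ as $x\to0$, uniformly in $t$, by absolute continuity of the time integral. If $s=\infty$, then $\mathcal A\lesssim\varepsilon$. In both cases Theorem \ref{General} shows that $u$ does not blow up at $T_{*}$, which is a contradiction.
\end{proof}

\section{Outlooks and remarks}

The first part of Theorem \ref{General} holds for every strong solution. It therefore also restricts singularities of Type~II: if $\sup d(x)|u|$ is unbounded, then the same quantity for each Cartesian component grows at least like a fixed power of it, the suprema being taken up to time $t$. We have made no attempt to optimize $m$ or $N$.

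The weight is used in two essential ways. It makes $u_{3}$ small in the distant slab of Lemma \ref{Far}. It also reduces the vertical flux in \eqref{vertical} to the energy near one fixed vertical line. Neither is available under the unweighted assumption $u_{3}\in L^{s}_{T}L^{p}_{x}$ with $2/s+3/p=1$, or under the bound $|u_{3}|\le\varepsilon/\sqrt{T-t}$ alone. Our method leaves both of these cases open.

\end{document}
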